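\documentclass[reprint,prl,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Inverse Participation Ratios Fix the Emergent Energy Scales on Both Sides of the Many-Body Localisation Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a many-body eigenstate is expanded in trivially localised states and its weights are binned by the energies of those states, a characteristic energy scale $\omega_\ast$ appears. Numerics suggest that it behaves much like the inverse participation ratio (IPR). We derive the dependence on the bin width $\omega$ for every moment $q>1$. The binned IPR stays near the ordinary one, $\Ii_q$, up to $\omega_\ast\approx\Ii_q^{1/(q-1)}$, and then grows as $\omega^{q-1}$. In the ergodic phase this holds up to constant factors and follows from the ergodic scaling of the IPRs alone. In a strongly disordered Ising chain, assuming only limited level attraction, it holds for nearly all eigenstates of nearly all samples, up to factors quasi-polynomial in the length. The exponent of $\omega_\ast$ is then the fractal dimension $D_q$, and there is no anomalous scaling in energy above $\omega_\ast$. For kicked chains we also prove an unconditional bound, valid at the transition, which controls any difference between $\omega_\ast$ and the IPR by a dwell time.
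\end{abstract}

\maketitle

Disordered interacting quantum systems are believed to have an ergodic and a many-body localised (MBL) phase, separated by a transition (MBLT) in the structure of highly excited eigenstates~\cite{baa,gmp,review}. Much of what is known about these eigenstates comes from their inverse participation ratios (IPRs) on a Fock space of dimension $N$. The IPRs are ergodic on one side and multifractal on the other, and their finite-size scaling points to a Kosterlitz-Thouless-like transition~\cite{deluca,mace,roylogan}.

The IPRs ignore energies. To restore them, Roy~\cite{roy} binned the weights of an eigenstate by the energies of the basis states and located the bin width $\omega_\ast$ at which the binned IPR leaves its plateau. Exact diagonalisation for the moment $q=2$ gave $\omega_\ast\sim N^{-1}$ in the ergodic phase and $\omega_\ast\sim N^{-\mu}$ in the MBL phase. The fitted critical exponents were near those of the IPR: $\beta\approx0.3$ against $0.37$ on the ergodic side, and $\nu\approx0.79$ against $0.74$ on the MBL side. The exponent $\mu$ was near the IPR exponent $\tau_2$, as a heuristic count of peaks suggests, but departed from it at the strongest disorder. The growth above $\omega_\ast$ in the MBL phase was left undetermined and regarded as non-universal. Later work has refined the description of Fock-space correlations~\cite{landscape,saha}, but we know of no derivation of $\omega_\ast$.

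Our first result is a crossover law, Eq.~\eqref{eq:law} below, that covers both phases, all $q>1$ and the whole range of bin widths. It identifies $\omega_\ast$ with a power of the IPR, and so gives $\mu=\tau_2$ exactly. On the MBL side we prove it for a Hamiltonian Ising chain under limited level attraction, the assumption used to establish MBL itself~\cite{imbrie,dhh,borgnia}. Our second result is an inequality for the kicked chain of Ref.~\cite{roy} that assumes nothing about the phase. It shows that the exponents of $\omega_\ast$ and the IPR can differ only if a certain dwell time is exponentially long.

If the weights were independent of the energies, binning would be a random hashing. The law would then be an analogue of the leftover hash lemma~\cite{ill,yanling,pathegama} and of projection theorems for fractal measures~\cite{hunt}. The difficulty is that the same random fields determine both weights and energies. Related problems arise for projections of parameter-dependent measures~\cite{bsss}, and our MBL argument borrows from that subject the use of H\"older continuity and of estimates made scale by scale~\cite{gssy}. Full proofs are in the Supplementary Material.

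We consider $L$ spins-1/2, with $N=2^L$, governed by
\begin{equation}
H=H_{\rm loc}+\Gamma H_{\rm deloc}\quad{\rm or}\quad U_F=e^{iH_{\rm loc}}e^{i\Gamma H_{\rm deloc}}.
\label{eq:class}
\end{equation}
Here $H_{\rm loc}=H_0+\sum_ih_iZ_i$, and $H_0$ is diagonal in the basis $\ket I$ of $Z$-product states. The fields $h_i$ are i.i.d., either Gaussian or uniform on $[0,1)$, and all other couplings are independent of them. Let $\theta_I=\braket{I|H_{\rm loc}|I}$ mod $2\pi$. Cut the circle into segments of width $\omega=\omega_j=2\pi2^{-j}$, and let $P_n$ be the sum of $w_I=|\braket{I|\psi}|^2$ over the $\theta_I$ in segment $n$. Following Ref.~\cite{roy}, define
\begin{equation}
\Ll_q(\omega)=\sum_nP_n^q,\qquad \Ii_q=\sum_Iw_I^q .
\end{equation}
An overline denotes the average over eigenstates and disorder. We write $\Ii_q\sim N^{-\tau_q}$ and $D_q=\tau_q/(q-1)$ when these exponents exist. The letters $C,c$ denote positive constants that may depend on $q$ and on the model, but not on $L$ or $\omega$.

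The law we establish is that, at every $\omega$,
\begin{equation}
\max\Big\{\Ii_q,\Big(\frac{\omega}{2\pi}\Big)^{q-1}\Big\}\le\Ll_q(\omega)\le\frac32\Ii_q+\Kk\,\omega^{q-1},
\label{eq:law}
\end{equation}
with $\Kk\ge1$ subexponential in $L$. The lower bound always holds, by superadditivity and convexity of $x^q$. Define the end of the plateau, $\omega_\ast^{(q)}$, as the largest width with $\Ll_q\le2\Ii_q$. Then Eq.~\eqref{eq:law} gives
\begin{equation}
\frac12\Big(\frac{\Ii_q}{2\Kk}\Big)^{\frac1{q-1}}\le\omega_\ast^{(q)}\le2\pi\,(2\Ii_q)^{\frac1{q-1}}.
\label{eq:scale}
\end{equation}
The upper bound in Eq.~\eqref{eq:law} is not automatic. A state spread evenly over an energy shell of exponentially small width $\Delta\gg1/N$ has $\Ii_2\sim1/(N\Delta)$ but $\omega_\ast^{(2)}\sim1/N$. Energy shells of this kind have been proposed for non-local models~\cite{monteiro}.

Two concrete models will be used. The first is the kicked chain of Refs.~\cite{roy,zhang}, in which $H_0\propto\sum_iZ_iZ_{i+1}$, $H_{\rm deloc}\propto\sum_iX_i$ and the fields are Gaussian. The second is the open Ising chain
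\begin{equation}
H=\sum_ih_iZ_i+\gamma^2\sum_i\xi_i'Z_iZ_{i+1}+\gamma\sum_i\xi_iX_i ,
\label{eq:ising}
\end{equation}
with $h_i,\xi_i,\xi_i'$ independent and uniform on $[0,1)$. Its first two sums form $H_{\rm loc}$. Folding its energies modulo $2\pi$ is only a convenience. Unfolding preserves the upper bound in Eq.~\eqref{eq:law} and changes the lower bound by a power of $L$.

We begin with the ergodic phase. It is characterised by $\Lambda_q=N^{q-1}\overline{\Ii_q}$ remaining bounded as $L$ grows.

{\bf Theorem 1.} {\it For every model in Eq.~\eqref{eq:class} and every $q>1$, the averages $\overline{\Ll_q}$ and $\overline{\Ii_q}$ obey Eq.~\eqref{eq:law} with $\Kk=C\Lambda_{2q}^C$. The constants depend only on $q$ and the field distribution.}

Ergodicity of the IPRs therefore implies $\omega_\ast^{(q)}\asymp N^{-1}$, and fixes the scaling function of Ref.~\cite{roy} to be $1+x^{q-1}$ up to constant factors. No scaling ansatz or random-matrix assumption is needed.

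In the MBL phase $\Lambda_{2q}$ is exponentially large, and a different mechanism is required. It is the insensitivity of localised eigenstates to small changes of the fields. A dyadic cube of side $\delta=2^{-m}$, $m\ge0$, is a product of $L$ intervals of the form $[k\delta,(k+1)\delta)$. We call the eigenstates {\it stable} on a set $G\subset[-L,L]^L$ of field configurations, with constant $A\ge1$, if they can be labelled so that
\begin{equation}
\min_\varphi\|\psi_a(h)-e^{i\varphi}\psi_a(h')\|\le A\sqrt\delta
\label{eq:stable}
\end{equation}
for all $a$, whenever $h,h'\in G$ share a dyadic cube of side $\delta$.

{\bf Theorem 2.} {\it Suppose the eigenstates are stable on $G$ with $\ln A=o(L)$. Let $q>1$ and let $L$ be large. For all $h\in G$ outside a set of probability at most $2/L$, Eq.~\eqref{eq:law} holds at every $\omega$ with $\Kk=A^{2q}e^{C\ln^2L}$. Here $\Ll_q$ and $\Ii_q$ may refer either to one given label $a$ or to the average over all eigenstates of the sample.}

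The idea is to vary the fields within a cube. This barely changes the eigenstate, but it reshuffles the $\theta_I$ on scales finer than $\delta$. Binning at these scales is then a random hashing of fixed weights, which relates $\Ll_q(\omega)$ to its value at the larger width $\omega^{1-1/q}$. After $O(\ln L)$ such steps one reaches widths where the law is trivial.

Stability follows from two familiar properties. Let $\mathsf H$ stand for $H$ or $U_F$ in either concrete model, and $\mathsf H_B$ for the same operator built from the terms inside an interval $B$. Fix $C_1,\kappa,b>0$ and $r_0\le L$.

(i) There is a complete set of conserved commuting spins $\tilde Z_x$ with eigenvalues $\pm1$~\cite{spa,hno}. For every $r\ge r_0$, each $\tilde Z_x$ is within $C_1e^{-\kappa r}$, in operator norm, of an operator supported on $[x-r,x+r]$.

(ii) For every interval with $|B|\ge r_0$, any two eigenvalues of $\mathsf H_B$, counted with multiplicity, differ by at least $e^{-b|B|}$.

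{\bf Proposition.} {\it If $\kappa\ge8b+4\ln2$, the eigenstates are stable on the set of $h\in[-L,L]^L$ satisfying (i) and (ii), with $A=CL^4e^{Cr_0}$.}

Robustness of the $\tilde Z_x$ under changes of the fields has been seen numerically~\cite{peng}, and stability under exponentially small perturbations has been related to the minimum gap of the whole chain~\cite{borgnia}. Equation~\eqref{eq:stable} also covers perturbations far larger than that gap.

For the chain in Eq.~\eqref{eq:ising}, both properties follow from limited level attraction (LLA). This is the assumption that, for all intervals $B$ and all $\epsilon>0$,
\begin{equation}
{\rm Prob}\Big(\min_{k\ne l}|E_k(B)-E_l(B)|<\epsilon\Big)\le C_0^{|B|}\epsilon^{\lambda},
\label{eq:lla}
\end{equation}
where the $E_k(B)$ are the eigenvalues of $H_B$. Property (i) is supplied by the theorem of De Roeck, Hannani and Huveneers~\cite{dhh}.

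{\bf Theorem 3.} {\it For all $C_0,\lambda>0$ there is $\gamma_1>0$ with the following property. Suppose that $\gamma<\gamma_1$ and that the chain~\eqref{eq:ising} obeys Eq.~\eqref{eq:lla}. Then for each $q>1$, with probability $1-O(1/L)$, the eigenstate averages obey Eq.~\eqref{eq:law} at every $\omega$ with $\ln\Kk\le(\ln L)^C$. Individual eigenstates obey it too, apart from an expected fraction $O(1/L)$.}

Consequently
\begin{equation}
\ln\omega_\ast^{(q)}=\frac{\ln\Ii_q}{q-1}+O\big((\ln L)^C\big),
\label{eq:track}
\end{equation}
so the energy scale follows the IPR from sample to sample and from state to state. For $\omega=N^{-x}$,
\begin{equation}
-\frac{\ln\Ll_q(\omega)}{\ln N}\longrightarrow\min\{\tau_q,(q-1)x\}.
\end{equation}
The same conclusions hold for the kicked chain wherever the hypotheses of the Proposition hold with probability tending to one and $r_0=o(L)$, with the error in Eq.~\eqref{eq:track} replaced by $o(L)$.

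This changes the picture of Ref.~\cite{roy} in three ways. First, $\mu=\tau_2$ holds exactly, and does so in the strong-disorder regime where the numerical exponents appeared to separate. Second, the growth above the plateau has the ergodic exponent $q-1$ even in the MBL phase. Third, a multifractal state has a whole family of scales $\omega_\ast^{(q)}\sim N^{-D_q}$, rather than a single one.

These statements are asymptotic and do not conflict with data at $L\le16$. As a heuristic guide, independent uniform phases give $\overline{\Ll_2}=\overline{\Ii_2}+(1-\overline{\Ii_2})\omega/2\pi$. The plateau then ends near $2\pi\overline{\Ii_2}/(1-\overline{\Ii_2})$, and the denominator matters for short chains at strong disorder.

We now turn to the transition, where neither ergodicity nor stability is available. For a Floquet model define the time-averaged return probability
\begin{equation}
R(T)=\frac1{NT}\sum_I\sum_{|t|<T}\Big(1-\frac{|t|}T\Big)|\braket{I|U_F^t|I}|^2 .
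\end{equation}
Its average is at least $\overline{\Ii_2}$, and tends to $\overline{\Ii_2}$ as $T\to\infty$ if the spectrum is almost surely simple. Define also
\begin{equation}
t_d=\max\Big\{1,\ \sup_{T\ge1}T\big[\overline R(T)-\tfrac{11}{10}\overline{\Ii_2}\big]\Big\}.
\end{equation}
This measures the time a basis state spends in itself in excess of its long-time share.

{\bf Theorem 4.} {\it For every Floquet model in Eq.~\eqref{eq:class} with Gaussian fields, and all $\Gamma$, $L$ and $\omega$,
\begin{equation}
\overline{\Ll_2}(\omega)\le\overline{\Ii_2}+C\omega+\pi\omega\sum_{1\le T\le\pi/2\omega}\big[\overline R(T)-\overline{\Ii_2}\big],
\label{eq:return}
\end{equation}
where $C$ depends only on the variance of the fields. If $t_d\le N$, the plateau of $\overline{\Ll_2}$ therefore ends at a width $\omega_\ast$ with}
\begin{equation}
\frac{c\,\overline{\Ii_2}}{t_dL}\le\omega_\ast\le4\pi\,\overline{\Ii_2}.
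\label{eq:dwell}
\end{equation}

This concerns the model and the average studied in Ref.~\cite{roy}. It shows that $\mu<\tau_2$ is impossible at any coupling, and that $\mu>\tau_2$ requires an exponentially long $t_d$. In the scaling theory, the inverse correlation lengths on the MBL side are proportional to $\mu_c-\mu$ and $\tau_{2,c}-\tau_2$. If $t_d$ is subexponential up to and at the transition, the two values of $\nu$ must thus coincide. On the ergodic side, Eq.~\eqref{eq:dwell} gives $\ln(N\omega_\ast)=\ln\Lambda_2+O(\ln(t_dL))$. The two essential singularities then share the same $\beta$ in any scaling window where $\ln(t_dL)\ll\ln\Lambda_2$.

In summary, the energy scales of the spectral decomposition are set by the IPRs, both in the ergodic phase and, under LLA, deep in the MBL phase. Several questions remain. LLA is unproved, as are (i) and (ii) for the kicked chain. Equation~\eqref{eq:law} survives averaging over the samples retained in Theorem 3, but the discarded rare samples could affect the full disorder average. Finally, we have not bounded $t_d$ at the transition. The equality of critical exponents is therefore conditional, and we establish neither their values nor the Kosterlitz-Thouless form. Computing $t_d$ near the MBLT would be a direct test of whether $\omega_\ast$ can carry critical information beyond the IPR.

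\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\bf Supplementary Material: Inverse Participation Ratios Fix the Emergent Energy Scales\\ on Both Sides of the Many-Body Localisation Transition}
\end{center}

We condition on all couplings other than the fields where needed. Two elementary facts are used throughout: $\Ii_q\ge N^{1-q}$, and $\Ll_q(\omega_j)$ is non-increasing in $j$.

\section{I. Binning of fixed weights}

The following lemma is a version, for random phases, of the R\'enyi bounds for linear hashing~\cite{yanling,pathegama}. Its proof uses the same device of sorting tuples by rank.

\medskip
{\bf Lemma.} {\it Let $w_I\ge0$ be non-random weights with sum $W$. Let the fields be independent, with the density of each $2h_i$ mod $2\pi$ at most $\rho$. For $q>1$ and $0<\epsilon\le1$,
\begin{equation}
\E\sum_nP_n^q-\sum_Iw_I^q\le\epsilon\sum_Iw_I^q+C\epsilon^{-C}(\rho\omega)^{q-1}W^q ,
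\end{equation}
where $C$ depends only on $q$.}

\medskip
{\it Proof.} View $I$ as a vertex of $\{0,1\}^L$, so that $\theta_J-\theta_I={\rm const}+\sum_i2h_i(J_i-I_i)$. Write $J\sim I$ if the two phases share a segment, and put $p=2\rho\omega$. If $I,J_1,\dots,J_r$ are affinely independent, then
\begin{equation}
{\rm Prob}(J_1\sim I,\dots,J_r\sim I)\le p^r .
\label{eq:smallball}
\end{equation}
To see this, choose $r$ coordinates on which the vectors $J_a-I$ have a non-zero minor, and fix the other fields. An integer matrix with non-zero determinant preserves Lebesgue measure on the $r$-torus. The event thus has Lebesgue measure at most $(2\omega)^r$, while the joint density is at most $\rho^r$.

Write $q-1=m+s$, with $m\ge0$ an integer and $0<s\le1$. With $P(I)=\sum_{J\sim I}w_J$,
\begin{equation}
\sum_nP_n^q=\sum_Iw_IP(I)^{m+s}=\sum_{I,J_1,\dots,J_m}w_Iw_{J_1}\cdots w_{J_m}\,1_{\mathcal E}\,P(I)^s ,
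\end{equation}
where $\mathcal E$ is the event that all $J_a\sim I$. Let $F$ be the affine hull of the tuple, $r$ its dimension, and $w(F)$ the weight of the vertices in $F$. Equation~\eqref{eq:smallball} gives ${\rm Prob}(\mathcal E)\le p^r$. Applying it with one more vertex outside $F$ gives $\E[1_{\mathcal E}P(I)]\le p^r(w(F)+pW)$. By H\"older's inequality,
\begin{equation}
\E[1_{\mathcal E}P(I)^s]\le p^r\big[w(F)^s+(pW)^s\big].
\end{equation}
The tuples with $r=0$ contribute at most $\sum_Iw_I^q+(pW)^s\sum_Iw_I^{q-s}$.

Now let $1\le r\le m$. Some $r$ coordinates determine a point of $F$, so $F$ contains at most $2^r$ vertices~\cite{odlyzko} and is spanned by a bounded number of tuples. Choose $V_0,\dots,V_r$ greedily: $V_a$ is a heaviest vertex of $F$ outside the affine hull of the previous ones. Among any $a+1$ affinely independent vertices of $F$, one lies outside the hull of $V_0,\dots,V_{a-1}$. Hence any affine basis of $F$, sorted by weight, is dominated term by term by the greedy one. Every tuple spanning $F$ therefore has weight at most $w_{V_0}^{m+1-r}w_{V_1}\cdots w_{V_r}$. Also $w(F)\le2^rw_{V_0}$.

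The vertices $V_0,\dots,V_r$ determine $F$. Summing freely over them bounds the contribution of rank $r$ by
\begin{equation}
C\sum_V\big[w_V^{q-r}(pW)^r+w_V^{q-r-s}(pW)^{r+s}\big].
\end{equation}
Apart from $\sum_Iw_I^q$, every term obtained has the form $\sum_Vw_V\,w_V^{q-1-u}(pW)^u$ with $s\le u\le q-1$. Distinguishing whether $y\le\epsilon^{1/u}w$ shows that
\begin{equation}
w^{q-1-u}y^u\le\epsilon w^{q-1}+\epsilon^{-(q-1)/s}y^{q-1}.
\end{equation}
Apply this with $y=pW$, sum, and rescale $\epsilon$ by a constant. \hfill$\square$

\section{II. Ergodic phase}

{\it Proof of Theorem 1.} Let $n_I$ be the number of phases in the segment containing $\theta_I$. H\"older's inequality within each segment gives $\Ll_q-\Ii_q\le\sum_Iw_I^q(n_I^{q-1}-1)$. Apply Cauchy-Schwarz over basis states, eigenstates and disorder together, and use $(x-1)^2\le x^2-1$ for $x\ge1$:
\begin{equation}
\overline{\Ll_q}-\overline{\Ii_q}\le\overline{\Ii_{2q}}^{\,1/2}\Big[\E\sum_I\big(n_I^{2q-2}-1\big)\Big]^{1/2}.
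\end{equation}
This step allows any dependence between weights and phases. The last expectation is the left side of the Lemma for unit weights and exponent $2q-1$. It is at most $\epsilon N+C\epsilon^{-C}\omega^{2q-2}N^{2q-1}$. Since $\overline{\Ii_{2q}}=\Lambda_{2q}N^{1-2q}$,
\begin{equation}
\overline{\Ll_q}-\overline{\Ii_q}\le\sqrt{\epsilon\Lambda_{2q}}\,N^{1-q}+C\epsilon^{-C}\Lambda_{2q}^{1/2}\omega^{q-1}.
\end{equation}
Take $\epsilon=1/(4\Lambda_{2q})$ and use $N^{1-q}\le\overline{\Ii_q}$. \hfill$\square$

\section{III. MBL phase}

\subsection{III. A. From stability to the crossover law}

{\it Proof of Theorem 2.} All quantities below are averaged over labels $a$ with fixed probabilities, which covers both cases of the theorem. Write $\Ll_q[\phi;h](\omega)$ for the binned IPR of states $\phi=(\phi_a)$ computed with the phases $\theta_I(h)$. For fixed $h$, both $\Ll_q[\phi;h]^{1/2q}$ and $\Ii_q[\phi]^{1/2q}$ are norms of $\phi$. They are bounded by $\max_a\|\phi_a\|$ and do not depend on the overall phases of the $\phi_a$.

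\medskip
{\it Step 1: freezing the eigenstates.} Fix an integer $j$ with $2q\le j\le2L$, and set
\begin{equation}
j'=\lceil j(q-1)/q\rceil,\qquad\omega=\omega_j,\qquad\Omega=\omega_{j'}.
\end{equation}
Then $j'\le(1-1/2q)j$, $\omega\le\Omega/2$ and $\Omega^q\le2\pi\omega^{q-1}$. Choose a dyadic $\delta$ with $\Omega/16L<\delta\le\Omega/8L$. In each dyadic cube $Q$ of side $\delta$ that meets $G$, fix $h^Q\in G\cap Q$ and put $\phi_a=\psi_a(h^Q)$. For $h\in Q$,
\begin{equation}
|\theta_I(h)-\theta_I(h^Q)|\le L\delta\le\Omega/8 .
\label{eq:shift}
\end{equation}
Conditional on $h\in Q$, the fields are independent with densities at most $C/\delta$. In the Gaussian case this uses $|h_i|\le L+1$ and $\delta\le1/L$.

\medskip
{\it Step 2: hashing within a cube.} For each pair of adjacent $\Omega$-segments, call the set of $I$ with $\theta_I(h^Q)$ in their union a cell. Each $I$ belongs to at most two cells. If $W$ denotes the weight of $\phi$ in a cell, then $\sum_{\rm cells}W^q\le2^q\Ll_q[\phi;h^Q](\Omega)$.

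By Eq.~\eqref{eq:shift}, the occupants of any $\omega$-segment at field $h$ have reference phases $\theta_I(h^Q)$ in an arc of length $3\Omega/4$. They therefore lie in a single cell. Each segment contributes non-negatively to
\begin{equation}
X(h)=\Ll_q[\phi;h](\omega)-\Ii_q[\phi].
\end{equation}
Hence $X$ is at most the sum of the same expression over the restrictions of $\phi$ to the cells.

Apply the Lemma to each cell, with $\rho\omega\le CL\omega/\Omega$ and $\epsilon=1/(100L^2)$. By Markov's inequality, with conditional probability at least $1-L^{-2}$,
\begin{equation}
X(h)\le\tfrac1{50}\Ii_q[\phi]+CL^C(\omega/\Omega)^{q-1}\Ll_q[\phi;h^Q](\Omega).
\label{eq:markov}
\end{equation}
Discard every $h$ for which this fails for some $j$. The discarded set has probability at most $2/L$.

\medskip
{\it Step 3: restoring the eigenstates.} Let $h\in G$ be retained. By Eq.~\eqref{eq:shift}, the occupants of an $\Omega$-segment at $h^Q$ lie in three adjacent $\Omega$-segments at $h$. Thus $\Ll_q[\phi;h^Q](\Omega)\le3^q\Ll_q[\phi;h](\Omega)$.

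By stability, replacing $\phi$ with $\psi(h)$ changes each of our norms by at most $A\sqrt\Omega$. Use $(x+y)^{2q}\le1.1\,x^{2q}+Cy^{2q}$ for each replacement in Eq.~\eqref{eq:markov}. Since $1.1\times1.02\times1.1<5/4$, the true eigenstates at $h$ satisfy
\begin{equation}
\Ll_q(\omega)\le\tfrac54\Ii_q+M\Big[A^{2q}\omega^{q-1}+(\omega/\Omega)^{q-1}\Ll_q(\Omega)\Big],\qquad M=CL^C .
\label{eq:recursion}
\end{equation}

{\it Step 4: iteration.} Since $\omega/\Omega\le2^{-j/2q}$, we can choose $j_0=O(\ln L)$, with $j_0\ge2q$, such that $M(\omega/\Omega)^{q-1}\le1/10$ for $j>j_0$. We claim that, for $j\le2L$,
\begin{equation}
\Ll_q(\omega_j)\le\tfrac75\Ii_q+\Kk_j\omega_j^{q-1}.
\end{equation}
For $j\le j_0$ this holds with $\Kk_j=\omega_{j_0}^{1-q}\le CL^C$, because $\Ll_q\le1$. For $j>j_0$ it follows by induction from Eq.~\eqref{eq:recursion}, with $\Kk_j=M(A^{2q}+\Kk_{j'})$, because $\frac54+\frac1{10}\cdot\frac75<\frac75$.

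The map $j\mapsto j'$ reaches $j\le j_0$ in $O(\ln L)$ steps. Hence $\Kk_j\le\Kk=A^{2q}e^{C\ln^2L}$. Finally, for $j>2L$, monotonicity gives
\begin{equation}
\Ll_q(\omega_j)\le\tfrac75\Ii_q+\Kk(2\pi/N^2)^{q-1}\le\tfrac32\Ii_q
\end{equation}
for large $L$, since $\ln\Kk=o(L)$ and $\Ii_q\ge N^{1-q}$. \hfill$\square$

\subsection{III. B. Stability from local integrals of motion}

{\it Proof of the Proposition.} Let $h,h'$ satisfy (i) and (ii), with $\max_i|h_i-h_i'|\le\delta\le1$. Primes refer to $h'$. Put $b'=b+\frac12\ln2$ and
\begin{equation}
r=r_0+\lceil\kappa^{-1}\ln(1/\delta)\rceil .
\end{equation}
Then $e^{-\kappa r}\le\delta$. Since $\kappa\ge8b'$, also $e^{4b'r}\le Ce^{Cr_0}\delta^{-1/2}$. Let $z_x$ and $z_y'$ be the range-$r$ approximations to $\tilde Z_x$ and $\tilde Z_y'$ given by (i).

\medskip
{\it Step 1: the two sets of spins nearly commute.} If $|x-y|>2r$, then $z_x$ and $z_y'$ commute. Otherwise, let $B$ consist of their supports and the neighbouring sites, so that $r_0\le|B|\le4r+3$.

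For $z=z_x$ or $z_y'$ we have $\|[\mathsf H_B,z]\|=\|[\mathsf H,z]\|$. In the Hamiltonian case this holds because the couplings are nearest-neighbour. In the kicked case it follows from $U_FzU_F^\dagger=U_{F,B}zU_{F,B}^\dagger$. Now use conservation of the spins, $\|\mathsf H\|,\|\mathsf H'\|\le CL^2$, and $\|\mathsf H-\mathsf H'\|\le L\delta$. For both choices of $z$ these give
\begin{equation}
\|[\mathsf H_B,z]\|\le CL^2\delta .
\end{equation}
Split $z$ into diagonal and off-diagonal parts in the eigenbasis of $\mathsf H_B$. Using (ii) and the Hilbert-Schmidt norm on the $2^{|B|}$-dimensional space of $B$,
\begin{equation}
\|z_{\rm off}\|\le e^{b|B|}\|[\mathsf H_B,z]\|_{\rm HS}\le e^{b'|B|}\|[\mathsf H_B,z]\|\le CL^2e^{Cr_0}\sqrt\delta .
\end{equation}
The diagonal parts of $z_x$ and $z_y'$ commute. Therefore, for all $x$ and $y$,
\begin{equation}
\|[\tilde Z_x,\tilde Z_y']\|\le\epsilon\equiv CL^2e^{Cr_0}\sqrt\delta .
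\end{equation}

{\it Step 2: the eigenstates match.} By (ii) the spectra are simple, so the eigenstates are the joint eigenvectors of the spins. The product over $y$ of the contractions $O\mapsto\frac12(O+\tilde Z_y'O\tilde Z_y')$ projects onto operators diagonal in the primed eigenbasis. By telescoping, it changes $\tilde Z_x$ by at most $L\epsilon/2$.

Let $\psi'$ be a primed eigenstate and $m_x=\braket{\psi'|\tilde Z_x|\psi'}$. Then
\begin{equation}
1-m_x^2=\|(\tilde Z_x-m_x)\psi'\|^2\le L^2\epsilon^2/4 .
\end{equation}
A measurement of $\tilde Z_x$ in $\psi'$ disagrees with the sign of $m_x$ with probability $(1-|m_x|)/2\le L^2\epsilon^2/8$. By a union bound over $x$, some unprimed eigenstate has $|\braket{\psi|\psi'}|^2\ge1-L^3\epsilon^2/8$. Up to a phase,
\begin{equation}
\|\psi-\psi'\|\le L^{3/2}\epsilon/2\equiv A_0\sqrt\delta ,
\label{eq:match}
\end{equation}
where we may take $A_0\ge1$.

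\medskip
{\it Step 3: labelling.} Let $\delta_0$ be the largest dyadic side with $A_0\sqrt{\delta_0}\le1/4$. In each cube of side $\delta_0$, fix one admissible field configuration and label its eigenstates. Label the eigenstates of the other admissible configurations by matching them to these with Eq.~\eqref{eq:match}. Orthogonal states are at distance $\sqrt2$, so this matching is a bijection.

For $h,h'$ in a common subcube, the partner of $\psi_a(h')$ in Eq.~\eqref{eq:match} lies within $3/4$ of $\psi_a(h)$, and hence equals it. This proves Eq.~\eqref{eq:stable} for $\delta\le\delta_0$. For larger dyadic $\delta$ it is trivial with $A=6A_0$. \hfill$\square$

\subsection{III. C. The Ising chain}

Theorem 1 and Corollary 1 of Ref.~\cite{dhh} concern $H=\sum_xh_xZ_x+\sum_B\gamma^{|B|}\xi_BW_B$. Here $B$ runs over intervals, the $W_B$ are fixed Hermitian operators on $B$ of norm at most one, and all $h_x,\xi_B$ are independent and uniform on $[0,1]$. This class includes Eq.~\eqref{eq:ising}. We use the following part of those results.

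Given $C_0$ and $\lambda$, there are $\gamma_0,c,c',C>0$ and $\alpha\in(0,1)$, independent of $L$ and $\gamma$, such that the following holds if $\gamma<\gamma_0$ and Eq.~\eqref{eq:lla} is satisfied. There are a random set of sites $\mathcal R$ and a unitary $U$ with $U^\dagger HU$ diagonal such that, almost surely,
\begin{equation}
UZ_xU^\dagger=\sum_{B\ni x}O_B,\qquad\sum_{B\ni x}\gamma^{-c|B\setminus(\mathcal R\cup\{x\})|}\|O_B\|\le C,
\end{equation}
with $O_B$ supported on $B$. Moreover, every interval satisfies ${\rm Prob}(|B\cap\mathcal R|\ge|B|/2)\le\gamma^{c'|B|^\alpha}$.

\medskip
{\it Proof of Theorem 3.} Take $r_0=\lceil(\ln L)^{2/\alpha}\rceil$. Except with probability $L^2\gamma^{c'\ln^2L}$, every interval of length at least $r_0$ has less than half its sites in $\mathcal R$. If $r\ge r_0$, an interval that contains $x$ and leaves $[x-r,x+r]$ then has at least $r/2$ sites outside $\mathcal R\cup\{x\}$. So (i) holds for $\tilde Z_x=UZ_xU^\dagger$, with $\kappa=\frac c2\ln(1/\gamma)$.

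Next let $b=(1+|\ln C_0|)/\lambda$. By Eq.~\eqref{eq:lla}, an interval $B$ violates (ii) with probability at most $e^{-|B|}$. Hence (ii) holds except with probability $L^2e^{-r_0}$.

Choose $\gamma_1\le\gamma_0$ so that $\kappa\ge8b+4\ln2$ for $\gamma<\gamma_1$. For fixed $\xi,\xi'$, the Proposition gives stability with $\ln A=O((\ln L)^{2/\alpha})$. Apply Theorem 2 and average over $\xi,\xi'$. The total failure probability is $O(1/L)$, both for the eigenstate average and for each label. Averaging the latter bound over labels gives the statement about individual eigenstates. \hfill$\square$

\section{IV. Arbitrary coupling}

{\it Proof of Theorem 4.} The case $\omega=2\pi$ is trivial, so let $n=\pi/\omega$ be a positive integer. The function
\begin{equation}
\Phi(\theta)=\frac{\pi^2}4\Big(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Big)^2=\frac{\pi\omega}4\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)e^{ik\theta}
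\end{equation}
is non-negative, and is at least one for $|\theta|\le\omega$. Therefore $\Ll_2-\Ii_2\le\sum_{I\ne J}w_Iw_J\Phi(\theta_I-\theta_J)$. Averaging gives
\begin{equation}
\overline{\Ll_2}-\overline{\Ii_2}\le\frac{\pi\omega}4\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\big(F_k-\overline{\Ii_2}\big),\qquad F_k=\overline{|\braket{\psi|e^{ikH_{\rm loc}}|\psi}|^2}.
\label{eq:fourier}
\end{equation}

As in proofs of quantum ergodicity~\cite{zelditch}, we replace $e^{ikH_{\rm loc}}$ by its average over $T$ periods. This leaves its diagonal elements in the eigenbasis unchanged. Bounding their squares by the Hilbert-Schmidt norm gives, for every $T$,
\begin{equation}
F_k\le\frac1N\sum_{I,J}\E\big[p_T(I,J)e^{ik(\theta_J-\theta_I)}\big],\qquad p_T(I,J)=\frac1T\sum_{|t|<T}\Big(1-\frac{|t|}T\Big)|\braket{J|U_F^t|I}|^2 .
\end{equation}
The terms with $I=J$ sum to $\overline R(T)$. The same argument applied to $\ket I\!\bra I$ shows that $\overline R(T)\ge\overline{\Ii_2}$.

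For $I\ne J$, choose a site $i$ where they differ, and fix all other fields. As a function of $x=2h_i$, the quantity $p_T(I,J)$ is a non-negative trigonometric polynomial of degree at most $T-1$. Its Fourier coefficients thus obey $|\hat p_m|\le\hat p_0$. Let $\sigma^2$ be the variance of $h_i$, and let $\rho_0>0$ be the minimum density of $x$ mod $2\pi$. Then
\begin{equation}
\hat p_0\le\frac{\E_i\,p_T(I,J)}{2\pi\rho_0},\qquad|\E_ie^{imx}|=e^{-2\sigma^2m^2},
\end{equation}
where $\E_i$ averages over $h_i$.

The factor $e^{ik(\theta_J-\theta_I)}$ has frequency $\pm k$ in $x$. For $k\ge1$ take $T=\lceil k/2\rceil$. Every frequency in the product then has modulus at least $k/2$, so
\begin{equation}
\big|\E\big[p_T(I,J)e^{ik(\theta_J-\theta_I)}\big]\big|\le e_k\,\E\,p_T(I,J),\qquad e_k=\frac1{2\pi\rho_0}\sum_{m\ge k/2}e^{-2\sigma^2m^2}.
\end{equation}
Since $\sum_Jp_T(I,J)=1$, we obtain
\begin{equation}
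F_k\le\overline R(\lceil k/2\rceil)+e_k .
\end{equation}
Insert this in Eq.~\eqref{eq:fourier}. Using $F_0=1$, $F_{-k}=F_k$ and $\sum_ke_k<\infty$ gives Eq.~\eqref{eq:return}.

Finally, $\overline R(T)-\overline{\Ii_2}\le\frac1{10}\overline{\Ii_2}+t_d/T$ by definition of $t_d$. As $\pi^2/20<1/2$, Eq.~\eqref{eq:return} yields
\begin{equation}
\overline{\Ll_2}(\omega)\le\tfrac32\overline{\Ii_2}+Ct_d\,\omega\ln(4\pi/\omega).
\end{equation}
Suppose $t_d\le N$, and take $\omega$ within a factor of two of $c\,\overline{\Ii_2}/(t_dL)$. Since $\overline{\Ii_2}\ge1/N$, the logarithm is at most $CL+\ln(1/c)$. For small $c$ the last term is then at most $\frac12\overline{\Ii_2}$, which proves the lower bound in Eq.~\eqref{eq:dwell}. The upper bound follows from $\overline{\Ll_2}(\omega)\ge\omega/2\pi$. \hfill$\square$

\end{document}
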